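\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\sW}{\mathsf W}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Tr}{Tr}
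\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Topological complexity of the multi-spiked tensor model on the Stiefel manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60G15, 60F10}
\keywords{Landscape complexity, tensor PCA, Stiefel manifold, Kac--Rice formula, topological trivialization}

\begin{abstract}
The likelihood of the multi-spiked tensor model is a Gaussian function of $s$ orthonormal vectors in $\R^N$. Piccolo computed its annealed complexity for $s=1$ and left the general case open. For every $s$, every noise degree $p\ge3$ and every smooth finite-rank signal, we give finite-dimensional formulas for the growth rates of the mean numbers of critical points, of local maxima, and of saddles with boundedly many ascending directions. We then pass from means to typical values. Where each vector has squared correlation above $(p-2)/(p-1)$ with the span of the spikes, the landscape reduces to an explicit function of finitely many variables. Each nondegenerate critical point of that function yields, with high probability, exactly one critical point of known index. In particular, the critical points on the sphere that are strongly correlated with several spikes are saddles, as numerics had suggested. For spikes of even degree we count the strongly correlated local maxima exactly.
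\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the critical points of the likelihood that arises when several orthogonal signals are estimated from one noisy tensor. The variable is an orthonormal frame. Each of its vectors sees the same spiked random polynomial, and the orthogonality constraint couples them. We compute the mean numbers of critical points and of local maxima on the exponential scale, and we describe the typical landscape where the frame is strongly correlated with the signals.

\subsection{Model and main results}

Fix integers $p\ge3$, $s\ge1$, $r\ge0$, weights $w_1,\dots,w_s>0$ and a smooth function $\Phi:\R^{r\times s}\to\R$. Let $\St(N,s)=\{X\in\R^{N\times s}:X^\top X=I\}$, with the metric induced by the Frobenius norm, and let $U=(u_1,\dots,u_r)\in\St(N,r)$ be deterministic. We study
\begin{equation}\label{model}
F_N(X)=\Phi(U^\top X)+\sum_{j=1}^s w_jH_{N,p}(\sigma_j),\qquad X=(\sigma_1,\dots,\sigma_s)\in\St(N,s),
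\end{equation}
where
\[
H_{N,p}(x)=\frac1{\sqrt{2N}}\sum_{i_1,\dots,i_p=1}^Ng_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}
\]
has i.i.d.\ standard Gaussian couplings. Piccolo \cite{Pic} obtained the annealed complexity of critical points and of local maxima when $s=1$ and $\Phi(m)=\sum_i\lambda_im_i^{k_i}$. We go further in three ways.
\begin{enumerate}
\item We prove both formulas for all $s$ and $\Phi$, and extend the second to any fixed bound on the number of ascending directions (Theorems~\ref{thm:tot} and~\ref{thm:max}). This answers the question left open in \cite[Section 1.2]{Pic}.
\item We solve the variational problems in the strongly correlated region, and show that each nondegenerate zero of the complexity is realized by exactly one critical point (Theorems~\ref{thm:var} and~\ref{thm:typ}). For $s=1$ this proves two statements for which \cite{Pic} had numerical evidence (Corollary~\ref{cor:sphere}).
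\item For the multi-spiked tensor model we find the typical number of local maxima that recover a prescribed set of spikes (Theorem~\ref{thm:pca}).
\end{enumerate}

\subsection{Motivation}

The main example is
\begin{equation}\label{spiked}
\Phi(M)=\sum_{i=1}^r\sum_{j=1}^s\lambda_iw_jm_{ij}^k,\qquad \lambda_i>0,\quad k\ge3 .
\end{equation}
When $k=p$, $s=r$ and $w_j=\lambda_j$, the function $F_N$ is, up to an affine change, the log-likelihood for estimating $u_1,\dots,u_r$ from $\sum_i\lambda_iu_i^{\otimes p}$ plus Gaussian noise. Gradient methods for this problem may recover the spikes in a permuted order \cite{BGP}. Theorem~\ref{thm:pca} is a static counterpart. Above an explicit threshold, every permutation carries one local maximum, and every incomplete assignment of vectors to spikes carries exponentially many.

\subsection{Related work}

The use of random matrices in the Kac--Rice formula goes back to Fyodorov \cite{Fyo} and, for spherical spin glasses, to Auffinger, Ben Arous and \v Cern\'y \cite{ABC}. Subag \cite{Sub} showed that the number of deep critical points of the pure model concentrates. One spike was treated in \cite{BMMN,ABL} and finitely many in \cite{Pic}, always on the sphere. Ros, Ben Arous, Biroli and Cammarota \cite{RBBC} predicted by the replica method that the annealed complexity of spiked models is in general not typical.

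Ben Arous, Bourgade and McKenna \cite{BBM1,BBM2} obtained determinant asymptotics for a large class of matrices, including block matrices like the bulk of our Hessian. The count of local maxima in \cite{BMMN,Pic} rests on large deviation principles proved with spherical integrals \cite{Mai,GH}. Guionnet, Husson and Reker \cite{GHR} proved such a principle for the top eigenvalue of Gaussian Kronecker matrices. Here we need the cost of pushing down outliers that are created by a random finite-rank border.

Trivialization by an external field was proved on the sphere in \cite{BCNS}. Huang and Sellke \cite{HS} determined the exact number of critical points on products of spheres in a strong field. Theorem~\ref{thm:typ} is a result of the same kind for a region of a landscape that remains complex elsewhere. Finally, Jin \cite{Jin} proved that the local maxima of the entrywise $\ell^4$ norm on the orthogonal group are the signed permutations, by exhibiting a rank-two ascent direction. Our Lemma~\ref{lem:even} is a weighted version with noise, and it also starts from a rank-two direction.

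\subsection{Outline of proofs}

At a critical point, the Hessian of $F_N$ is a block GOE matrix bordered by finitely many rows and columns. Its determinant is controlled by concentration, as in \cite{BBM1}. An average over scalar shifts of the Lagrange multiplier takes care of small eigenvalues. Its index is read from a Schur complement of fixed size, a reduction familiar from \cite{BGM}. Given the bulk, this complement has an explicit Laplace transform, and negative definiteness is a convex constraint. Exponential tilting therefore gives the rate, with no need for spherical integrals.

The Dyson equation reduces the variational problem to the inequality $\log|\det O|\le\frac12(\|O\|^2-s)$. To count critical points exactly, we rotate the noise into $s$ deterministic external fields, in a way that leaves the reduced function unchanged. First moment bounds show that the relevant critical points stay well conditioned along the path, so they can be followed. Following critical points as a field varies appears as an algorithm in \cite{HS}. The spectral gap comes from a Fock space factorization in the manner of Lehner \cite{Leh}.

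\subsection{Overview}

Section~\ref{sec:main} contains the statements. Section~\ref{sec:back} derives the Kac--Rice formula and the random matrix estimates, and Section~\ref{sec:proofs} proves the complexity theorems. The variational formulas are analyzed in Section~\ref{sec:var} and the typical landscape in Section~\ref{sec:typ}. Two deterministic lemmas are placed in the appendix.

\section{Main results}\label{sec:main}

We write $\|\cdot\|$ for the Frobenius norm. Scalars are identified with multiples of the identity, and matrices with their tensor products with the identity. The numbers of positive and negative eigenvalues are denoted $n_+$ and $n_-$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$. Set
\[
\kappa=p-1,\quad a_j=w_j\sqrt{p\kappa/2},\quad b_j=w_j\sqrt{p/2},\quad A=\diag(a_j),\quad b=\diag(b_j).
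\]
For $M\in\R^{r\times s}$ we always write
\[
C=I-M^\top M,\qquad D=\nabla\Phi(M).
\]
A point $X$ is critical if and only if the Euclidean gradient of $F_N$ at $X$ equals $X\Lambda$ for some $\Lambda$ in the space $\Sym_s$ of real symmetric matrices. We call $\Lambda$ the multiplier, and record
\[
z(X)=(U^\top X,\Lambda)\in\cZ:=\{M:\|M\|_\op\le1\}\times\Sym_s .
\]
By homogeneity, the critical value is $\Phi(M)+p^{-1}\Tr(\Lambda-M^\top D)$. Counts at given correlations and given value are thus special cases of the following.

\begin{defn}
For a Borel set $\cB\subset\cZ$, let $\Crt_N^\tot(\cB)$ be the number of critical points of $F_N$ with $z(X)\in\cB$. Let $\Crt_N^{\le\ell}(\cB)$ count those among them whose Riemannian Hessian has at most $\ell$ positive eigenvalues.
\end{defn}

All critical points are almost surely nondegenerate, so $\Crt_N^{\le0}$ counts local maxima.

\subsection{Annealed complexity of total critical points}

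Let $\mathsf x_1,\dots,\mathsf x_s$ be free standard semicircular elements with faithful trace $\tau$, and put $\sW=\diag(a_1\mathsf x_1,\dots,a_s\mathsf x_s)$. For a symmetric matrix $T$ on $\R^d\otimes\R^s$, define
\[
\Omega(T)=(\Tr\otimes\tau)\log|T-I_d\otimes\sW| .
\]
This function can be computed in finite dimension. Let $\Pi_j=I_d\otimes e_je_j^\top$ and $\cS(G)=\sum_ja_j^2\Pi_jG\Pi_j$. For $d=1$ this is $\cS(G)=\diag(a_j^2G_{jj})$. If $G$ is the solution with $\im G\prec0$ of
\begin{equation}\label{dyson}
G^{-1}=T+\ii\eps-\cS(G),
\end{equation}
then $\Omega(T)$ is the limit of $-\log|\det G|+\frac12\re\Tr G\cS(G)$ as $\eps\downarrow0$ (Lemma~\ref{lem:dyson}).

\begin{defn}
For $(M,\Lambda)\in\cZ$, set
\begin{align*}
E(M)&=\tfrac s2(1+\log\kappa)-\log\det A+\tfrac12\log\det C,\\
q(\Lambda)&=\tfrac\kappa2\big(\|C^{1/2}\Lambda A^{-1}\|^2+\|(M\Lambda-D)A^{-1}\|^2\big),\\
\cQ(M,\Lambda)&=q(\Lambda)-\frac{\kappa^2}{2p}\sum_ja_j^{-2}(\Lambda-M^\top D)_{jj}^2 .
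\end{align*}
The total complexity is $\Sigma^\tot(M,\Lambda)=E(M)+\Omega(\Lambda)-\cQ(M,\Lambda)\in[-\infty,\infty)$.
\end{defn}

\begin{thm}\label{thm:tot}
The function $\Sigma^\tot$ has compact superlevel sets. For every Borel set $\cB\subset\cZ$,
\[
\sup_{\cB^\circ}\Sigma^\tot\le\liminf_{N\to\infty}\frac1N\log\E\,\Crt_N^\tot(\cB)\le\limsup_{N\to\infty}\frac1N\log\E\,\Crt_N^\tot(\cB)\le\sup_{\overline\cB}\Sigma^\tot .
\]
\end{thm}

\subsection{Annealed complexity of local maxima and saddles}

The outliers of the Hessian are governed by the space
\[
V=\{Z\in\R^{(s+r)\times s}:Z_{ij}=-Z_{ji}\text{ for }i,j\le s\},\qquad d=\dim V=rs+\tbinom s2 .
\]
Let $U_M=\binom{M^\top}{(I-MM^\top)^{1/2}}\in\St(s+r,r)$. For $z=(M,\Lambda)$, define a quadratic form on $V$ by
\[
h_z[Z]=\nabla^2\Phi(M)[U_M^\top Z,U_M^\top Z]-\Tr(Z\Lambda Z^\top)+2\cdot\one_{p=3}\sum_{i\ne j\le s}\frac{a_j}{a_i}(\Lambda-M^\top D)_{ji}Z_{ij}^2 .
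\]
For a tuple $\bZ=(Z^l)_l$ of elements of $V$, write $z_j^l$ for the columns of $Z^l$ and $Q_j=\sum_lz_j^l(z_j^l)^\top$. With $i,j\le s$, put
\begin{align*}
K(\bZ)_{(l,i),(l',j)}&=a_ia_j\big(\delta_{ij}\langle z_j^l,z_j^{l'}\rangle+\one_{p=3}Z^l_{ji}Z^{l'}_{ij}\big),\\
v(\bZ)&=2\sum_ja_j^2\|Q_j\|^2+\one_{p=4}\sum_{i\ne j}2a_ia_j(Q_i)_{jj}(Q_j)_{ii}\\
&\qquad+\one_{p=3}\sum_{i\ne j}\big(4a_ia_j\langle Q_ie_j,Q_je_i\rangle-2a_j^2(Q_j)_{ii}^2\big).
\end{align*}
We shall see that $K$ is a covariance matrix and $v$ a variance. Let $\cC=\{\Lambda\in\Sym_s:\Lambda\succeq\sW\}$.

\begin{defn}
For $\Lambda\in\cC$ and $\bZ\in V^d$, let
\[
J_z(\bZ)=\frac12\sum_{l=1}^dh_z[Z^l]-\frac18v(\bZ)+\frac12\Big(\Omega\big(I_d\otimes\Lambda+K(\bZ)\big)-d\,\Omega(\Lambda)\Big).
\]
For an integer $\ell\ge0$, let
\[
L_\ell(z)=\inf_{V'}\ \sup_{\bZ\in(V')^d}J_z(\bZ),
\]
where $V'$ runs over the subspaces of $V$ of codimension at most $\ell$. Set $L_\ell(z)=+\infty$ if $\Lambda\notin\cC$. Finally, $\Sigma^{\le\ell}=\Sigma^\tot-L_\ell$ and $\Sigma^{\max}=\Sigma^{\le0}$.
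\end{defn}

\begin{thm}\label{thm:max}
For every fixed $\ell\ge0$, Theorem~\ref{thm:tot} holds with $\Crt_N^{\le\ell}$ and $\Sigma^{\le\ell}$ in place of $\Crt_N^\tot$ and $\Sigma^\tot$.
\end{thm}

\begin{rmk}
Take $s=1$, $w_1=1$ and $t=\Lambda/a_1\ge2$. Let $\gamma_1\ge\dots\ge\gamma_r$ be the eigenvalues of $a_1^{-1}U_M\nabla^2\Phi\,U_M^\top$ restricted to $V$, and let $\Omega_{\rm sc}$ be the logarithmic potential of the semicircle law. Von Neumann's trace inequality and interlacing give
\[
L_\ell=\sum_{i>\ell}\ \sup_{\theta\ge0}\Big\{\frac\theta2(\gamma_i-t)-\frac{\theta^2}4+\frac{\Omega_{\rm sc}(t+\theta)-\Omega_{\rm sc}(t)}2\Big\}.
\]
The $i$th term vanishes unless $\gamma_i>1$ and $t<\gamma_i+\gamma_i^{-1}$. In that case the maximum is at $t+\theta=\gamma_i+\gamma_i^{-1}$ and equals the function $I_{\gamma_i}(t)$ of \cite{Pic}. With $\Lambda=py$, we recover Theorems 2.4 and 2.8 of \cite{Pic}.
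\end{rmk}

\subsection{Analyzing the variational formulas}

Write $m_j$ for the columns of $M$. The \emph{strongly correlated region} is
\[
\cR=\{M:\|M\|_\op\le1,\ \|m_j\|^2>\alpha_p\text{ for all }j\},\qquad\alpha_p=\frac{p-2}{p-1}.
\]
The \emph{reduced function} is
\[
\Psi(\xi)=\Phi(M)+\sum_{j=1}^sb_jY_{jj},\qquad\xi=\binom MY\in\St(r+s,s).
\]
It is obtained by replacing the noise with $s$ orthogonal external fields. A critical point $\xi$ of $\Psi$, with multiplier $\Gamma\in\Sym_s$, satisfies
\begin{equation}\label{crit}
M\Gamma=D,\qquad Y\Gamma=b,\qquad Y^\top Y=C .
\end{equation}
In particular $\Gamma$ and $C$ are invertible. We associate with $\xi$ the point
\[
\zeta(\xi)=\big(M,\ \Gamma+\cS(\Gamma^{-1})\big)\in\cZ .
\]

\begin{thm}\label{thm:var}
\begin{enumerate}
\item[(a)] If $C\succ0$, then $\max_\Lambda\Sigma^\tot(M,\Lambda)=\max_{\Gamma,\eta}\Xi(M,\Gamma,\eta)$. Here $\Gamma\in\Sym_s$, the matrix $\eta=\diag(\eta_j)$ is nonnegative, $O=\sqrt\kappa\,C^{1/2}(\Gamma A^{-1}+\ii\eta)$, and
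\[
\Xi=\log|\det O|-\frac{\|O\|^2-s}2-\frac\kappa2\|(M\Gamma-D)A^{-1}\|^2+\frac12\sum_j(\kappa C_{jj}-1)\eta_j^2 .
\]
\item[(b)] $\Sigma^\tot\le0$ on $\cR\times\Sym_s$. Its zeros there are exactly the points $\zeta(\xi)$, where $\xi$ is a critical point of $\Psi$ with $M\in\cR$.
\item[(c)] At such a point, $\Sigma^{\le\ell}=0$ if and only if $\Gamma\succ0$ and $n_+(\Hess\Psi(\xi))\le\ell$.
\end{enumerate}
\end{thm}

The constant $\alpha_p$ cannot be lowered, even for one column. Indeed, let $C\succ0$ be diagonal, and take $\Gamma$ diagonal with $(\Gamma_{jj},\eta_j)=(a_j(\kappa C_{jj})^{-1/2},0)$ if $\kappa C_{jj}\le1$, and $(0,1)$ otherwise. For the linear function $\Phi$ with gradient $M\Gamma$, we get $\Xi=\frac12\sum_j\log^+(\kappa C_{jj})$. This is positive as soon as some $\|m_j\|^2<\alpha_p$.

\subsection{The typical landscape}

Zero annealed complexity does not in itself imply that a critical point exists. The next theorem gives existence, uniqueness and the index.

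\begin{thm}\label{thm:typ}
\begin{enumerate}
\item[(a)] Let $\cB\subset\cR\times\Sym_s$ be closed in $\cZ$ and contain no point $\zeta(\xi)$. Then $\Crt_N^\tot(\cB)=0$ w.o.p.
\item[(b)] Let $\xi$ be a nondegenerate critical point of $\Psi$ with $M\in\cR$ and multiplier $\Gamma$. There is $g>0$ such that, for every small enough $\delta>0$, w.o.p.\ $F_N$ has exactly one critical point $X$ with $\|z(X)-\zeta(\xi)\|\le\delta$. Its Hessian has no eigenvalue in $(-g,g)$, and
\[
n_+(\Hess F_N(X))=n_+(\Hess\Psi(\xi))+(N-r-s)\,n_-(\Gamma).
\]
\end{enumerate}
\end{thm}

If $M$ has rank $s$, then \eqref{crit} shows that $M$ determines $\xi$. By (a) and compactness, the condition in (b) may then be replaced by $\|U^\top X-M\|\le\delta$.

For the applications, let $\alpha_k=(k-2)/(k-1)$, $\bar\alpha=\max(\alpha_p,\alpha_k)$ and
\[
\lambda_{\rm c}=\frac{\sqrt{p/2}}{k\,\bar\alpha^{(k-2)/2}\sqrt{1-\bar\alpha}} .
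\]
This is the threshold $\lambda_{\rm c}(p,k)$ of \cite{Pic}. For $\lambda>\lambda_{\rm c}$, let $m_*(\lambda)$ be the unique solution in $(\sqrt{\bar\alpha},1)$ of
\begin{equation}\label{mstar}
k\lambda m^{k-2}\sqrt{1-m^2}=\sqrt{p/2}.
\end{equation}

\begin{cor}\label{cor:sphere}
Let $s=1$, $w_1=1$ and $\Phi(m)=\sum_i\lambda_im_i^{k_i}$ with $\lambda_i>0$ and $k_i\ge3$. Suppose that $m\in[0,1]^r\cap\cR$ has $\nu$ nonzero coordinates and that $\max_\Lambda\Sigma^\tot(m,\Lambda)=0$. Put
\[
\Delta=\sum_i\frac{m_i^2}{k_i-2}-(1-\|m\|^2),\qquad\ell_*=\nu-\one_{\Delta\ge0}.
\]
Then $\max_\Lambda\Sigma^{\le\ell}(m,\Lambda)=0$ if and only if $\ell\ge\ell_*$. If $\Delta\ne0$, then w.o.p.\ exactly one critical point has correlations in a given small enough ball around $m$, and it has exactly $\ell_*$ ascending directions.
\end{cor}

Thus $\nu\ge2$ always gives a saddle, as suggested by the numerics in \cite[Section 2.3]{Pic}. For $r=1$ and $\lambda>\lambda_{\rm c}$, the point $m_*(\lambda)$ has $\Delta>0$ and gives a local maximum. The thresholds of \cite{Pic} for critical points and for local maxima therefore coincide for all $p,k\ge3$. This was proved there for $k=p$.

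We turn to \eqref{spiked}. A \emph{matching of size $\nu$} is an $r\times s$ matrix with exactly $\nu$ nonzero entries, lying in distinct rows and distinct columns, such that each nonzero entry $m_{ij}$ has $\lambda_i>\lambda_{\rm c}$ and $m_{ij}=m_*(\lambda_i)$. For even $k$ we also allow $m_{ij}=-m_*(\lambda_i)$. Let $\mathcal N(M,\delta)$ be the number of local maxima with $\|U^\top X-M\|\le\delta$, and let
\[
\Sigma_p^*=\tfrac12\log(p-1)-\tfrac{p-2}p>0 .
\]

\begin{thm}\label{thm:pca}
Let $\Phi$ be given by \eqref{spiked}, and let $M$ be a matching of size $\nu$.
\begin{enumerate}
\item[(a)] If $\nu=s$, then $\mathcal N(M,\delta)=1$ w.o.p.\ for every small enough $\delta$.
\item[(b)] If $\nu<s$ and $\eps>0$, then for every small enough $\delta$, with probability tending to one,
\[
\Big|\frac1N\log\mathcal N(M,\delta)-(s-\nu)\Sigma_p^*\Big|\le\eps .
\]
\end{enumerate}
Suppose moreover that $k$ is even and that no $\lambda_i$ equals $\lambda_{\rm c}$. Let $r_+=\#\{i:\lambda_i>\lambda_{\rm c}\}$.
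\begin{enumerate}
\item[(c)] For every $\alpha>\alpha_p$ close enough to $\alpha_p$, w.o.p.\ the number of local maxima with $\min_j\|U^\top\sigma_j\|^2\ge\alpha$ is exactly $2^sr_+(r_+-1)\cdots(r_+-s+1)$.
\end{enumerate}
\end{thm}

For the likelihood of an even-order tensor, the count in (c) jumps from $0$ to $2^rr!$ when the weakest spike crosses $\lambda_{\rm c}$.

Two questions remain open here. We do not compute the quenched complexity at a general point outside $\cR$. Also, for odd $k$ and $s\ge2$, we do not decide whether $\cR$ contains local maxima other than those of (a). Theorem~\ref{thm:var} turns the latter into a question about $\Psi$.

\section{Background}\label{sec:back}

\subsection{Kac--Rice formula and landscape complexity}

Let $n=N-r-s$. Consider three independent centered Gaussian objects:
\begin{itemize}
\item the matrix $\bW=\diag(a_1W_1,\dots,a_sW_s)$ on $\R^s\otimes\R^n$, where the $W_j$ are independent GOE matrices with entries of variance $(1+\delta_{\alpha\beta})/N$;
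\item a linear map $\bB:V\to\R^s\otimes\R^n$ such that $(\bB Z^l)_l$ has covariance $N^{-1}K(\bZ)\otimes I_n$;
\item a quadratic form $\bh$ on $V$ such that $\sum_l\bh[Z^l]$ has variance $v(\bZ)/N$.
\end{itemize}
Their existence is part of the next proof. For $z=(M,\Lambda)$, set
\begin{equation}\label{hess}
\bH_z=\begin{pmatrix}h_z+\bh&\bB^\top\\ \bB&\bW-\Lambda\end{pmatrix}.
\end{equation}
Only the mean depends on $z$. It is continuous in $z$ for the operator norm, uniformly in $N$, and
\begin{equation}\label{shift}
\bH_{(M,\Lambda+t)}=\bH_{(M,\Lambda)}-t\qquad(t\in\R).
\end{equation}

\begin{prop}\label{prop:KR}
There are constants $\omega_N=e^{o(N)}$ such that, for $0\le\ell\le\infty$ and large $N$,
\[
\E\,\Crt_N^{\le\ell}(\cB)=\omega_N\int_\cB(\det C)^{-\frac{r+s+1}2}e^{N(E(M)-\cQ(z))}\,\E\big[|\det\bH_z|\one_{n_+(\bH_z)\le\ell}\big]\,dz .
\]
The same formula holds for any other measurable condition on the spectrum of the Hessian.
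\end{prop}

\begin{proof}
Write the noise as $\sum_ja_j\tilde H(\sigma_j)$, with $\tilde H=H_{N,p}/\sqrt{p\kappa/2}$. Fix $X$. After a rotation, $\sigma_j=e_j$ and $U$ is $U_M$ padded with zeros. The tangent space is then $V\oplus(\R^s\otimes\R^n)$.

Let $[\mathfrak m]$ denote the coefficient of a monomial $\mathfrak m$ in $\tilde H$. These coefficients are independent. The variance of $[\mathfrak m]$ is the number of orderings of the factors of $\mathfrak m$, divided by $p\kappa N$. We have
\[
\partial_\alpha\tilde H(e_j)=(1+\kappa\delta_{\alpha j})[x_j^{p-1}x_\alpha],\qquad
\partial_\alpha\partial_\beta\tilde H(e_j)=(1+\delta_{\alpha\beta})[x_j^{p-2}x_\alpha x_\beta]\quad(\alpha,\beta\ne j).
\]
Since $p\ge3$, the monomials $x_j^{p-1}x_\alpha$ are distinct. The Euclidean gradient of $F_N$ therefore has mean $UD$ and independent columns, with covariances $a_j^2(I+\kappa e_je_j^\top)/(\kappa N)$. Its density at $X\Lambda$ is
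\[
p^{-s/2}\prod_j\Big(\frac{\kappa N}{2\pi a_j^2}\Big)^{N/2}e^{-N\cQ(M,\Lambda)} .
\]

At a critical point, the Riemannian Hessian is the form
\[
Z\mapsto\nabla^2\Phi(M)[U^\top Z,U^\top Z]+\sum_ja_j\nabla^2\tilde H(e_j)[z_j,z_j]-\Tr(Z\Lambda Z^\top).
\]
Tangent vectors have $Z_{jj}=0$, so only the second derivatives displayed above occur. They have variance $(1+\delta_{\alpha\beta})/N$. Sorting the monomials by their degree in the last $n$ variables gives three independent blocks. The only coincidences among monomials are the following, where $i\ne j$ are at most $s$.
\begin{itemize}
\item For $p=4$, the monomial $x_i^2x_j^2$ is used at both $e_i$ and $e_j$.
\item For $p=3$, the monomial $x_ix_jx_\beta$ with $\beta\ne i,j$ is used at both $e_i$ and $e_j$.
\item For $p=3$, the monomial $x_i^2x_j$ is used at $e_j$ and also occurs in the gradient. Conditioning fixes its coefficient to be $(\Lambda-M^\top D)_{ji}/a_i$.
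\end{itemize}
These produce the terms with indicators in $h_z$, $K$ and $v$. Hence, given that the Euclidean gradient is $X\Lambda$, the Hessian has the law of $\bH_z$.

The gradient is a smooth nondegenerate Gaussian field, so critical points are almost surely nondegenerate and the Kac--Rice formula applies \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}. We disintegrate it over the normal component $X\Lambda$ of the Euclidean gradient. The volume of $\St(N,s)$ is $e^{o(N)}(2\pi e/N)^{Ns/2}$. For uniform $X$, the matrix $U^\top X$ has density proportional to $(\det C)^{(N-r-s-1)/2}$ \cite[Chapter 7]{Eat}. Its normalizing constant is $e^{o(N)}$, because $\max\det C=1$. Multiplying these factors gives the formula.
\end{proof}

\subsection{Block GOE matrices}

We use three known facts.
\begin{enumerate}
\item[(F1)] Normalized traces of polynomials in $W_1,\dots,W_s$ converge, almost surely and in mean, to those of $\mathsf x_1,\dots,\mathsf x_s$ \cite[Chapter 5]{AGZ}.
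\item[(F2)] For fixed symmetric $T$ and $\eps>0$, the spectrum of $T-\bW$ lies within $\eps$ of that of $T-\sW$ with probability tending to one \cite{Sch}.
\item[(F3)] The matrix $G=(\mathrm{id}\otimes\tau)(T+\ii\eps-\sW)^{-1}$ is the unique solution of \eqref{dyson} with $\im G\prec0$ \cite{HRS}.
\end{enumerate}
Let $\Omega^\eps(T)=(\Tr\otimes\tau)\log|T+\ii\eps-\sW|$, which decreases to $\Omega(T)$ as $\eps\downarrow0$. The following lemma is standard; compare \cite{BBM2,HS}.

\begin{lem}\label{lem:dyson}
We have $\Omega^\eps(T)=-\log|\det G|+\frac12\re\Tr G\cS(G)$. For $d=1$, moreover, $|G_{ij}|^2\le(a_ia_j)^{-1}$ and $0\le\Omega^\eps-\Omega\le\eps\sum_ja_j^{-1}$. In particular, $\Omega$ is continuous on $\Sym_s$.
\end{lem}

\begin{proof}
By \eqref{dyson}, both sides of the first identity have $\eps$-derivative $-\im\Tr G$. Their difference tends to zero as $\eps\to\infty$. For $d=1$, let $y_j=-\im G_{jj}>0$. The identity $-\im G=G(\im G^{-1})G^*$ gives $y_i\ge|G_{ij}|^2a_j^2y_j$. Exchange $i$ and $j$ and multiply, using that $G$ is symmetric. This bounds $G$, and hence $\partial_\eps\Omega^\eps$.
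\end{proof}

\begin{lem}\label{lem:lin}
Let $\varphi$ be Lipschitz. Uniformly for $z$ in compact subsets of $\cZ$,
\[
\PP\big(|\Tr\varphi(\bH_z)-\E\Tr\varphi(\bH_z)|>t\big)\le2e^{-ct^2},\qquad\tfrac1N\E\Tr\varphi(\bH_z)\to(\Tr\otimes\tau)\varphi(\sW-\Lambda).
\]
Consequently, for each fixed $t\ge1$, we have $\|\det\bH_z\|_{L^t}\le e^{N\Omega(\Lambda)+o(N)}$, uniformly on compact sets.
\end{lem}

\begin{proof}
As a function of standard Gaussian variables, $\bH_z$ is $O(N^{-1/2})$-Lipschitz in Frobenius norm. So $\Tr\varphi(\bH_z)$ is $O(1)$-Lipschitz, and Gaussian concentration applies. Removing the border changes the mean by $O(1)$, since the border has bounded rank and bounded expected norm. The limit follows from (F1) and equicontinuity in $z$. For the last claim, take $\varphi(x)=\frac12\log(x^2+\eps^2)$ and use Lemma~\ref{lem:dyson}.
\end{proof}

\subsection{Large deviations of the outliers}

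Write $\mu_1\ge\mu_2\ge\cdots$ for ordered eigenvalues.

\begin{prop}\label{prop:LD}
For every $z\in\cZ$ and every integer $\ell\ge0$,
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac1N\log\PP(\mu_{\ell+1}(\bH_z)\le\eps)=\lim_{\eps\downarrow0}\liminf_{N\to\infty}\frac1N\log\PP(\mu_{\ell+1}(\bH_z)\le\eps)=-L_\ell(z).
\]
\end{prop}

\begin{proof}
If $\Lambda\notin\cC$, then for small $\eps$ the spectral distribution of $\sW-\Lambda$ charges $(2\eps,\infty)$, because $\tau$ is faithful. By Lemma~\ref{lem:lin}, the probability is at most $e^{-cN^2}$.

Assume now that $\Lambda\in\cC$, and fix $\eps>0$. Let $\bT=\Lambda-\bW$ and $\bT_\eps=\bT_++\eps$, where $\bT_+$ is the positive part. Put
\[
\bH'=\begin{pmatrix}h_z-\eps+\bh&\bB^\top\\ \bB&-\bT_\eps\end{pmatrix},\qquad S=h_z-\eps+\bh+\bB^\top\bT_\eps^{-1}\bB .
\]
Then $n_+(\bH')=n_+(S)$ and $\bH'\preceq\bH_z-\eps$. If $\bT\succeq-\eps$, then also $\bH'\succeq\bH_z-2\eps$.

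\emph{Step 1: the Laplace transform.} Every positive semidefinite operator on $V$ can be written as $\Theta=\sum_{l=1}^dZ^l\otimes Z^l$. Gaussian integration over $\bh$ and $\bB$ gives
\begin{align*}
j_N(\Theta)&:=-\frac1N\log\E\big[e^{-\frac N2\langle\Theta,S\rangle}\,\big|\,\bW\big]\\
&=\frac12\sum_l(h_z-\eps)[Z^l]-\frac{v(\bZ)}8+\frac1{2N}\log\frac{\det(I_d\otimes\bT_\eps+K(\bZ)\otimes I_n)}{(\det\bT_\eps)^d}.
\end{align*}
By (F2), $\|\bT_+-\bT\|_\op\to0$ in probability. By (F1), $j_N(\Theta)$ therefore converges in probability to $J^\eps(\Theta):=J_{(M,\Lambda+\eps)}(\bZ)$. The map $\bT\mapsto\bT_+$ is $1$-Lipschitz in Frobenius norm, so $Nj_N(\Theta)$ is an $O(1)$-Lipschitz function of standard Gaussian variables. It follows that
\begin{equation}\label{laplace}
\E\,e^{-\frac N2\langle\Theta,S\rangle}=e^{-NJ^\eps(\Theta)+o(N)} .
\end{equation}
Since $K\succeq0$ and the operator inverse is decreasing, $J^\eps$ is nonincreasing in $\eps$. By monotone convergence of its two logarithmic terms, $J^\eps\uparrow J_z$ as $\eps\downarrow0$.

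\emph{Step 2: upper bound.} If $\mu_{\ell+1}(\bH_z)\le\eps$, then $n_+(S)\le\ell$. Fix $\delta>0$ and $L'<L_\ell(M,\Lambda+\eps)$. For large $R$, Gaussian tail bounds give $\PP(\|S\|>R)\le e^{-NL'}$. The set of forms $S_0$ with $\|S_0\|\le R$ and $n_+(S_0)\le\ell$ is compact. Each such $S_0$ is nonpositive on a subspace of codimension at most $\ell$, and this subspace supports some $\Theta$ with $J^\eps(\Theta)>L'$. Thus $S_0$ lies in the open half-space $\{\langle\Theta,\cdot\rangle<\delta\}$. By \eqref{laplace}, $S$ belongs to this half-space with probability at most $e^{-N(L'-\delta/2)}$ for large $N$. Taking a finite subcover, we obtain
\[
\limsup_N\frac1N\log\PP(\mu_{\ell+1}(\bH_z)\le\eps)\le-L_\ell(M,\Lambda+\eps).
\]
The functions $V'\mapsto\sup_{(V')^d}J^\eps$ are lower semicontinuous on a compact space of subspaces, and they increase as $\eps\downarrow0$. Their infima therefore increase to $L_\ell(z)$.

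\emph{Step 3: lower bound.} Fix $V'$ of codimension at most $\ell$ with $L':=\sup_{(V')^d}J_z<\infty$. Given $\bW$, let $\PP_\Theta$ be the law tilted by $e^{-\frac N2\langle\Theta,S\rangle}$. Under $\PP_\Theta$, the form $\bh$ is translated, and $\bB$ remains centered Gaussian with a smaller covariance. Since $\|\bT_\eps^{-1}\|_\op\le1/\eps$, the entries of $S$ have variance $O(1/N)$ under $\PP_\Theta$, uniformly in $\Theta$ and $\bW$. Also, $\nabla j_N=\frac12\E_\Theta S$ is uniformly bounded on bounded sets, so the convergence in Step 1 is locally uniform.

Fix $\delta\in(0,1)$ and $R=2(L'+1)/\eps$. Let $\mathcal P$ be the set of $\Theta\succeq0$ supported on $V'$ with $\Tr\Theta\le R$. With probability tending to one, $\bW$ satisfies $\bT\succeq-\eps$ and $j_N\le L'+\delta$ on $\mathcal P$. Fix such a $\bW$, and let $\Theta$ maximize $j_N(\Theta)-\frac\eps2\Tr\Theta$ over $\mathcal P$. This function vanishes at $0$ and is negative when $\Tr\Theta=R$, so the maximizer has $\Tr\Theta<R$. The first-order conditions read
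\[
\E_\Theta S\preceq\eps\ \text{ on }V',\qquad\langle\Theta,\E_\Theta S\rangle=\eps\Tr\Theta\ge0 .
\]
For large $N$, with $\PP_\Theta$-probability at least $\frac12$, we thus have $S\preceq2\eps$ on $V'$ and $\langle\Theta,S\rangle\ge-\delta$. Undoing the tilt gives
\[
\PP(S\preceq2\eps\text{ on }V'\mid\bW)\ge\tfrac12e^{-N(L'+2\delta)} .
\]
On this event $\bH'\preceq2\eps$ on $V'\oplus(\R^s\otimes\R^n)$, so $\mu_{\ell+1}(\bH_z)\le4\eps$. Let $\delta\downarrow0$ and optimize over $V'$.
\end{proof}

\section{Proofs of the complexity theorems}\label{sec:proofs}

We prove Theorems~\ref{thm:tot} and~\ref{thm:max} together. The first is the case $\ell=\infty$, with $L_\infty=0$ and no condition on the spectrum.

\begin{proof}[Upper bound]
Uniformly in $M$, we have $\cQ\ge q(\Lambda)/p\ge c\|\Lambda\|^2-c'$ and $\E|\det\bH_z|\le(c'(1+\|\Lambda\|))^{Ns}$. By Proposition~\ref{prop:KR}, the exponential rate of the contribution of $\{\|\Lambda\|>R\}$ tends to $-\infty$ as $R\to\infty$. By compactness, it is then enough to show, for each $z_0\in\cZ$, that
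\begin{equation}\label{local}
\inf_{\mathcal U\ni z_0}\limsup_N\frac1N\log\E\,\Crt_N^{\le\ell}(\mathcal U)\le\Sigma^{\le\ell}(z_0),
\end{equation}
where $\mathcal U$ runs over neighborhoods of $z_0$.

Given $\eps>0$, choose a bounded $\mathcal U$ on which $\|\bH_z-\bH_{z_0}\|_\op\le\eps$. For $z\in\mathcal U$ and $t>1$, H\"older's inequality and Lemma~\ref{lem:lin} give
\[
\E\big[|\det\bH_z|\one_{n_+(\bH_z)\le\ell}\big]\le e^{N\Omega(\Lambda)+o(N)}\,\PP(\mu_{\ell+1}(\bH_{z_0})\le\eps)^{1-1/t}.
\]
Insert this in Proposition~\ref{prop:KR}, shrink $\mathcal U$, and let $t\to\infty$ and $\eps\downarrow0$. Proposition~\ref{prop:LD} gives \eqref{local}. This includes the case where $\det C=0$ at $z_0$, because the total power of $\det C$ in the integrand is $(N-r-s-1)/2$.
\end{proof}

\begin{rmk}\label{rmk:rare}
Suppose that a spectral property of $\bH_z$ has probability at most $e^{-cN}$, uniformly on a compact set $\mathcal K$. The same argument with $t=2$ shows that the mean number of critical points with $z(X)\in\mathcal K$ and with this property is at most $\exp(N(\max_{\mathcal K}\Sigma^\tot-c/2)+o(N))$.
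\end{rmk}

\begin{proof}[Lower bound]
Let $z_0=(M_0,\Lambda_0)\in\cB^\circ$ satisfy $\Sigma^{\le\ell}(z_0)>-\infty$, so that $\|M_0\|_\op<1$. Fix a small $\eps>0$. Let $\mathcal U$ be a ball around $z_0$, of radius at most $\eps$, on which $\|\bH_z-\bH_{z_0}\|_\op\le\eps$. Let $\chi$ be a smooth probability density supported in $[2\eps,3\eps]$. For $t$ in that interval, the translate of $\mathcal U$ by $(0,tI)$ lies in $\cB$.

On the event $\mathcal E=\{\mu_{\ell+1}(\bH_{z_0})\le\eps\}$, we have $n_+(\bH_z-t)\le\ell$ for all such $t$ and all $z\in\mathcal U$. Apply Proposition~\ref{prop:KR} to each translate, use \eqref{shift}, and average over $t$:
\[
\E\,\Crt_N^{\le\ell}(\cB)\ge\omega_Ne^{N(E(M_0)-\cQ(z_0)-o_\eps(1))}\int_{\mathcal U}\E\Big[\one_{\mathcal E}\int\chi(t)|\det(\bH_z-t)|\,dt\Big]dz .
\]
Here $o_\eps(1)$ tends to zero with $\eps$ and does not depend on $N$. By Jensen's inequality, the inner integral is at least $\exp\Tr\varphi(\bH_z)$, where $\varphi=\chi*\log|\cdot|$ is Lipschitz. Moreover,
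\[
(\Tr\otimes\tau)\varphi(\sW-\Lambda)=\int\chi(t)\Omega(\Lambda+t)\,dt=\Omega(\Lambda_0)+o_\eps(1).
\]
By Lemma~\ref{lem:lin}, $\Tr\varphi(\bH_z)\ge N(\Omega(\Lambda_0)-o_\eps(1))$ outside an event of probability $e^{-cN^2}$. By Proposition~\ref{prop:LD}, $\PP(\mathcal E)\ge e^{-NL_\ell(z_0)-o(N)}$. Letting $N\to\infty$ and then $\eps\downarrow0$ gives the lower bound.

The lower bound and \eqref{local} together show that $\Sigma^{\le\ell}$ is upper semicontinuous. Its superlevel sets are bounded, since $L_\ell\ge0$, $\cQ$ grows quadratically and $\Omega$ grows at most logarithmically.
\end{proof}

\section{Analysis of the variational formulas}\label{sec:var}

We first state two properties of the critical points of $\Psi$. In both lemmas, $\xi$ is a critical point with $M\in\cR$ and multiplier $\Gamma$, and $G=\Gamma^{-1}$.

\begin{lem}[Spectral gap]\label{lem:gap}
For $u\in[0,1]$, the operator $\Gamma+u^2\cS(G)-u\sW$ is invertible, and $\mathrm{id}\otimes\tau$ maps its inverse to $G$. It is positive if and only if $\Gamma\succ0$.
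\end{lem}

\begin{lem}[Schur complement]\label{lem:schur}
Under an isometry between $V$ and the tangent space at $\xi$,
\[
h_{\zeta(\xi)}[Z]+\Tr\big(K(Z)G\big)=\Hess\Psi(\xi)[Z].
\]
Here $K(Z)$ is the $s\times s$ matrix attached to the one-element tuple $Z$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Fix $M$ with $C\succ0$. Let $\Sigma^\eps=E+\Omega^\eps-\cQ$, which converges uniformly in $\Lambda$ to $\Sigma^\tot$. Define
\[
\Xi^\eps(\Gamma,\eta)=E(M)+\log|\det(\Gamma+\ii(\eps+\eta A))|-\tfrac12\|\eta\|^2-q(\Gamma).
\]
Expanding $\|O\|^2$ shows that $\Xi^0=\Xi$. For a real diagonal matrix $\rho$, completing the square gives
\[
q(\Lambda-\rho A)+\tfrac12\|\rho\|^2=\cQ+\tfrac p2\|\rho-\rho^*\|^2,\qquad\rho_j^*=\frac{\kappa(\Lambda-M^\top D)_{jj}}{pa_j}=a_j\partial_{\Lambda_{jj}}\cQ .
\]
Let $G$ solve \eqref{dyson} with $T=\Lambda$. Write $a_jG_{jj}=\rho_j-\ii\eta_j$ and $\Gamma=\Lambda-\rho A$. Then $G^{-1}=\Gamma+\ii(\eps+\eta A)$ and $\rho_j=a_j\partial_{\Lambda_{jj}}\Omega^\eps$. Lemma~\ref{lem:dyson} yields the key identity
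\begin{equation}\label{key}
\Sigma^\eps(\Lambda)=\Xi^\eps(\Gamma,\eta)+\frac p2\sum_ja_j^2\big(\partial_{\Lambda_{jj}}\Sigma^\eps(\Lambda)\big)^2 .
\end{equation}

(a) Let $\Lambda$ maximize $\Sigma^\tot(M,\cdot)$, and let $\Lambda_\eps$ maximize $\Sigma^\eps-\|\cdot-\Lambda\|^2$. Then $\Lambda_\eps\to\Lambda$, so $\nabla\Sigma^\eps(\Lambda_\eps)\to0$. The corresponding matrices $G$ and $G^{-1}$ are bounded, by Lemma~\ref{lem:dyson} and \eqref{dyson}. Along a subsequence, \eqref{key} gives $\Gamma$ and $\eta$ with
\begin{equation}\label{limit}
\Sigma^\tot(M,\Lambda)=\Xi(M,\Gamma,\eta),\qquad\Lambda=\Gamma+\re\cS\big((\Gamma+\ii\eta A)^{-1}\big).
\end{equation}

Conversely, fix $\Gamma$ and let $\eta$ maximize $\Xi^\eps(\Gamma,\cdot)$ over nonnegative diagonal matrices. The matrix $G=(\Gamma+\ii(\eps+\eta A))^{-1}$ has $\im G\prec0$, and $\partial_{\eta_j}\Xi^\eps=-a_j\im G_{jj}-\eta_j$. This is positive at $\eta_j=0$, so it vanishes at the maximizer. Hence $G$ solves \eqref{dyson} with $T=\Gamma+\re\cS(G)$. By (F3) and \eqref{key}, $\max_\eta\Xi^\eps(\Gamma,\eta)\le\max\Sigma^\eps$. Let $\eps\downarrow0$.

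(b) On $\cR$ we have $\kappa C_{jj}<1$ for all $j$. Also $\log|\det O|\le\frac12(\|O\|^2-s)$, with equality exactly when $O$ is unitary. So $\Xi\le0$, with equality if and only if
\[
\eta=0,\qquad M\Gamma=D,\qquad\Gamma C\Gamma=b^2 .
\]
With $Y=b\Gamma^{-1}$, the last two conditions are \eqref{crit}. A zero of $\Sigma^\tot$ is thus a maximizer in $\Lambda$, and by \eqref{limit} it has the form $\zeta(\xi)$. Conversely, at $\zeta(\xi)$ the solution of \eqref{dyson} tends to $\Gamma^{-1}$ as $\eps\downarrow0$, by Lemma~\ref{lem:gap}. Then \eqref{key} gives $\Sigma^\tot(\zeta(\xi))\ge\Xi(M,\Gamma,0)=0$.

(c) By Lemma~\ref{lem:gap}, $\Lambda\in\cC$ if and only if $\Gamma\succ0$. In that case $\Omega$ is smooth near $I_d\otimes\Lambda$, with gradient $I_d\otimes\Gamma^{-1}$, and it is concave on $\{T\succeq I_d\otimes\sW\}$. Since $v\ge0$, Lemma~\ref{lem:schur} gives
\[
J_z(\bZ)\le\frac12\sum_l\Hess\Psi[Z^l],\qquad J_z(\bZ)=\frac12\sum_l\Hess\Psi[Z^l]+O(\|\bZ\|^4)\quad(\bZ\to0).
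\]
If $n_+(\Hess\Psi)\le\ell$, the inequality gives $L_\ell=0$. Otherwise every admissible $V'$ contains a unit vector $Z$ with $\Hess\Psi[Z]\ge\mu_{\ell+1}(\Hess\Psi)>0$, and the expansion gives $L_\ell>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Realize $\mathsf x_j=\mathsf l_j+\mathsf l_j^*$ by creation operators on the full Fock space, with $\tau$ the vacuum state. Let $\sL=\diag(a_j\mathsf l_j)$. Since $\mathsf l_i^*\mathsf l_j=\delta_{ij}$, we have $\sL^*P\sL=\cS(P)$ for every $s\times s$ matrix $P$. Hence
\[
\Gamma+u^2\cS(G)-u\sW=(1-uG\sL)^*\,\Gamma\,(1-uG\sL).
\]
By \eqref{crit}, $GA^2G=\kappa C$. Therefore
\[
\|AG\sL A^{-1}\|_\op^2=\|A^{-1}\cS(\kappa C)A^{-1}\|_\op=\kappa\max_jC_{jj}<1,
\]
and $1-uG\sL$ is invertible by a Neumann series. This proves invertibility and the positivity criterion. The inverse is $(1-uG\sL)^{-1}G(1-u\sL^*G)^{-1}$. Its vacuum expectation is $G$, because $\sL^*$ annihilates the vacuum.
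\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
An orthogonal map of $\R^{r+s}$ sends $\xi$ to $(e_1,\dots,e_s)$ and the first $r$ coordinate vectors to the columns of $U_M$, since the Gram matrices agree. In these coordinates,
\[
\Hess\Psi[Z]=\nabla^2\Phi(M)[U_M^\top Z,U_M^\top Z]-\Tr(Z\Gamma Z^\top).
\]
On the other hand,
\[
\Tr(K(Z)G)=\Tr(Z\cS(G)Z^\top)-\one_{p=3}\sum_{i\ne j}a_ia_jG_{ij}Z_{ij}^2 .
\]
As $\Lambda=\Gamma+\cS(G)$, this proves the claim for $p\ge4$. For $p=3$ and $i\ne j$, equation \eqref{crit} gives
\[
(\Lambda-M^\top D)_{ji}=(C\Gamma)_{ji}=(Gb^2)_{ji}=\tfrac12G_{ji}a_i^2 .
\]
The two terms with indicators therefore cancel.
\end{proof}

\section{Proofs of the results on the typical landscape}\label{sec:typ}

A net argument shows that w.o.p.\ the injective norm of the tensor $(g_{i_1\dots i_p})$ is $O(\sqrt N)$. The derivatives of $H_{N,p}$ of order at most three are then bounded on the ball of radius two, independently of $N$. We intersect all events below with this one, so that Lemma~\ref{lem:newton} applies.

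\subsection{Exact count of strongly correlated critical points}

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
In (a), $\sup_\cB\Sigma^\tot<0$ by Theorem~\ref{thm:var} and compactness of the superlevel sets. Theorem~\ref{thm:tot} and Markov's inequality conclude. We prove (b).

\emph{Step 1: an interpolation.} Choose $U'\in\St(N,s)$ with $U^\top U'=0$. For $\vartheta\in[0,\pi/2]$, let
\[
F^\vartheta(X)=\Phi(U^\top X)+\cos\vartheta\,\Tr(b\,U'^\top X)+\sin\vartheta\sum_jw_jH_{N,p}(\sigma_j),
\]
so that $F^{\pi/2}=F_N$. For a critical point of $F^\vartheta$, let $z(X)$ still denote the pair formed by $U^\top X$ and the multiplier. For a critical point $\xi'$ of $\Psi$, with multiplier $\Gamma'$, put
\[
\zeta_\vartheta(\xi')=\big(M',\ \Gamma'+\sin^2\vartheta\,\cS(\Gamma'^{-1})\big).
\]

The gradient $UD+U'b$ of $F^0$ has rank $s$. So each critical point of $F^0$ has an invertible multiplier and lies in the span of $(U,U')$. The critical points of $F^0$ are thus those of $\Psi$, and the Hessian at $\xi$ is
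\begin{equation}\label{hess0}
\Hess\Psi(\xi)\oplus(-\Gamma\otimes I_{N-r-s}).
\end{equation}

For $\vartheta>0$, the function $F^\vartheta$ is of the form \eqref{model}, with the $r+s$ spikes $(U,U')$ and weights $w_j\sin\vartheta$. Its reduced function, on $\St(r+2s,s)$, is
\[
\Psi_\vartheta(M,M_1,Y)=\Phi(M)+\Tr\big(b(\cos\vartheta\,M_1+\sin\vartheta\,Y)\big).
\]
After a rotation of the last two blocks, this is $F^0$ in dimension $r+2s$. Hence its critical points correspond to those of $\Psi$, with the same multipliers. At the point corresponding to $\xi$, the eigenvalues of $\Hess\Psi_\vartheta$ are those of $\Hess\Psi(\xi)$ and of $-\Gamma$. They are nonzero and do not depend on $\vartheta$.

There is $\delta_0>0$ such that, for every $\vartheta$, no critical point $\xi'\ne\xi$ of $\Psi$ has $\|\zeta_\vartheta(\xi')-\zeta_\vartheta(\xi)\|\le\delta_0$. Otherwise, by compactness, a sequence of critical points different from $\xi$ would converge to some $\xi'$ with $\zeta_\vartheta(\xi')=\zeta_\vartheta(\xi)$ for some $\vartheta$. Lemma~\ref{lem:gap} would give $\Gamma'=\Gamma$, hence $\xi'=\xi$. This is impossible, since $\xi$ is isolated. We also take $\delta_0$ so small that all matrices within $\delta_0$ of $M$ have squared column norms above $\alpha_p$. Let $\mathcal X_\vartheta$ be the set of critical points $X$ of $F^\vartheta$ with $\|z(X)-\zeta_\vartheta(\xi)\|\le\delta_0$.

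\emph{Step 2: conditioning.} We claim that there is $g>0$ with the following property. For each fixed $\vartheta$ and $\delta>0$, w.o.p.\ every $X\in\mathcal X_\vartheta$ satisfies $\|z(X)-\zeta_\vartheta(\xi)\|\le\delta$, and its Hessian has no eigenvalue in $(-g,g)$.

For $\vartheta=0$ this follows from \eqref{hess0}. Let $\vartheta>0$, and work in the model with $r+s$ spikes. The condition defining $\mathcal X_\vartheta$ describes a compact subset of its strongly correlated region. By Theorem~\ref{thm:var} and Step 1, the complexity is nonpositive on this set and has a single zero $\hat z$. By part (a), w.o.p.\ all points of $\mathcal X_\vartheta$ lie in any prescribed neighborhood of $\hat z$.

Consider the matrix $\bH_{\hat z}$ of this model, with bulk block $-\bT$. By (F2) and Lemma~\ref{lem:gap}, $\|\bT^{-1}\|_\op$ is bounded with probability tending to one. The bound can be chosen independent of $\vartheta$, because the operator in that lemma is norm continuous in $u\in[0,1]$. The same holds for $\|\bB\|_\op$. Let $S=h_{\hat z}+\bh+\bB^\top\bT^{-1}\bB$. Given the bulk, $S[Z]$ has variance $O(1/N)$ and mean $h_{\hat z}[Z]+N^{-1}\Tr(K(Z)\bT^{-1})$. By (F1), (F2) and Lemmas~\ref{lem:gap} and~\ref{lem:schur}, $S$ converges in probability to $\Hess\Psi_\vartheta$. Block inversion gives
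\[
\|\bH_{\hat z}^{-1}\|_\op\le\|\bT^{-1}\|_\op+\|S^{-1}\|_\op\big(1+\|\bT^{-1}\bB\|_\op\big)^2 .
\]
So for some $g>0$ independent of $\vartheta$, the smallest singular value of $\bH_{\hat z}$ exceeds $3g$ with probability tending to one. It is an $O(N^{-1/2})$-Lipschitz function of standard Gaussian variables, so it exceeds $2g$ w.o.p. On that event the smallest singular value of $\bH_z$ exceeds $g$ for all $z$ near $\hat z$. Remark~\ref{rmk:rare} proves the claim.

\emph{Step 3: continuation.} Take a finite grid of $[0,\pi/2]$ with mesh $\eps$. Assume the conclusion of Step 2, with $\delta\le\delta_0/2$, at every grid point. Let $\vartheta,\vartheta'$ be neighbors and $X\in\mathcal X_\vartheta$. The first two derivatives of $F^\vartheta$ and $F^{\vartheta'}$ differ by $O(\eps)$. If $\eps$ is small enough, independently of $N$, Lemma~\ref{lem:newton} gives a critical point of $F^{\vartheta'}$ at distance $O(\eps)$ from $X$. It has the same value of $n_+$ and belongs to $\mathcal X_{\vartheta'}$.

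By the same lemma, distinct points of $\mathcal X_\vartheta$ are separated by a constant independent of $N$ and $\eps$. So this map is injective for small $\eps$. Exchanging $\vartheta$ and $\vartheta'$ shows that $|\mathcal X_\vartheta|=|\mathcal X_{\vartheta'}|$. Since $\mathcal X_0$ is a single point with Hessian \eqref{hess0}, the theorem follows.
\end{proof}

\subsection{Applications to spiked polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
By Theorem~\ref{thm:var}, $\xi=(m,y)$ is a critical point of $\Psi$ for some $y$ with $y^2=1-\|m\|^2$. On the support of $m$, equation \eqref{crit} gives $k_i\lambda_im_i^{k_i-2}=\Gamma$, so $\Gamma>0$. Hence $\Hess\Psi$ is the restriction to $\xi^\perp$ of $\Gamma P$, where $P$ is diagonal, with entries $k_i-2$ on the support of $m$ and $-1$ elsewhere. We have $n_+(P)=\nu$ and $\xi^\top P^{-1}\xi=\Delta$. The restriction therefore has $\nu-\one_{\Delta\ge0}$ positive eigenvalues, and is degenerate exactly when $\Delta=0$. Apply Theorems~\ref{thm:var}(c) and~\ref{thm:typ}.
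\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
(a) Let $i(j)$ be the row matched with column $j$. By \eqref{mstar}, the diagonal matrices with entries $Y_{jj}=(1-m_{i(j)j}^2)^{1/2}$ and $\Gamma_{jj}=b_j/Y_{jj}>0$ solve \eqref{crit}. At this point,
\[
\Hess\Psi[Z]=\sum_j\Gamma_{jj}\big((k-1)Z_{i(j)j}^2-\|z_j\|^2\big).
\]
The column $z_j$ is orthogonal to the $j$th column of $\xi$, so $Z_{i(j)j}^2\le(1-m_{i(j)j}^2)\|z_j\|^2$. Since $m_{i(j)j}^2>\alpha_k$, the Hessian is negative definite. Theorem~\ref{thm:typ} applies.

(c) By Theorem~\ref{thm:var}(c) and Lemma~\ref{lem:even}, the zeros of $\Sigma^{\max}$ over $\cR$ come from matchings of size $s$. There are $2^sr_+(r_+-1)\cdots(r_+-s+1)$ of them. Choose $\alpha<m_*(\lambda_i)^2$ for all $\lambda_i>\lambda_{\rm c}$. Each matching then contributes one local maximum by (a). Theorem~\ref{thm:max} and Markov's inequality exclude all others.

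(b) \emph{Upper bound.} The function $\Sigma^\tot(M,\cdot)$ is concave on the convex set $\cC$. Since $M^\top D$ is diagonal, it is invariant under conjugation by diagonal sign matrices. Its maximum on $\cC$ is therefore attained at a diagonal $\Lambda$, with $\Lambda_{jj}\ge2a_j$. There it is a sum of $s$ one-column complexities. A matched column contributes at most $0$, by Theorem~\ref{thm:var}(b). With $t=\Lambda_{jj}/a_j$, a zero column contributes
\[
\Sigma_p(t):=\tfrac12(1+\log\kappa)+\Omega_{\rm sc}(t)-\frac{\kappa t^2}{2p}.
\]
This decreases on $[2,\infty)$, and $\Sigma_p(2)=\Sigma_p^*$. Theorem~\ref{thm:max} and Markov's inequality give the upper bound for small $\delta$.

\emph{Lower bound.} Say the first $\nu$ columns are matched. Part (a) and Theorem~\ref{thm:typ}, applied to these columns alone, give a local maximum $X^*\in\St(N,\nu)$ with correlations within $\delta/2$ of the prescribed ones. Its Hessian is bounded away from zero.

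Fix $t>2$ with $\Sigma_p(t)>0$, and let $a=\sqrt{p\kappa/2}$. Let $\mathcal T$ be the set of critical points of $H_{N,p}$ on the sphere with multiplier above $at$. By Theorem~\ref{thm:tot}, $\E|\mathcal T|=e^{N\Sigma_p(t)+o(N)}$. Subag \cite[Corollaries 2 and 8]{Sub} proved that $|\mathcal T|/\E|\mathcal T|\to1$ in probability, and that for each $\delta'>0$ the mean number of pairs in $\mathcal T$ with $\delta'\le|\langle\sigma,\sigma'\rangle|<1$ is $o((\E|\mathcal T|)^2)$. It follows that
\[
\Big\|\frac1{|\mathcal T|}\sum_{\sigma\in\mathcal T}\sigma\sigma^\top\Big\|\to0\quad\text{in probability.}
\]
So most points of $\mathcal T$ are nearly orthogonal to any given unit vector, even a random one. By Remark~\ref{rmk:rare} and the exponential tail of the top GOE eigenvalue, most of them also have Hessian at most $-a(t-2)/2$.

Consequently, with probability tending to one, there are $e^{N(s-\nu)\Sigma_p(t)+o(N)}$ tuples $(\sigma_{\nu+1},\dots,\sigma_s)$ of points of $\mathcal T$ that satisfy this Hessian bound and whose scalar products with one another, with the $u_i$, and with the columns of $X^*$ are at most $\delta'$ in absolute value.

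For such a tuple, let $X$ be the polar factor of $(X^*,\sigma_{\nu+1},\dots,\sigma_s)$. Let $\Lambda$ be block diagonal, formed by the multiplier of $X^*$ and those of the $\sigma_j$ for $w_jH_{N,p}$. The function $F_N$ is a sum over columns. Since $k\ge3$, the first two derivatives of the signal at $\sigma_j$ are $O(\delta')$ for $j>\nu$. So the Euclidean gradient at $X$ is $X\Lambda+O(\delta')$. Every unit tangent vector at $X$ is within $O(\delta')$ of $T_{X^*}\St(N,\nu)\times\prod_{j>\nu}\sigma_j^\perp$. The form in Lemma~\ref{lem:newton} is therefore at most $-c+O(\delta')$, with $c>0$ independent of $\delta'$.

For small $\delta'$, that lemma gives a local maximum within $O(\delta')$ of $X$. It also shows that distinct tuples are separated by a constant, so they give distinct local maxima. Taking $t$ close to $2$ finishes the proof.
\end{proof}

\appendix

\section{Auxiliary results}

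\begin{lem}\label{lem:newton}
Given $s$ and $R,g>0$, there are $R',\rho>0$, independent of $N$, with the following property. Let $F$ have derivatives of orders one to three bounded by $R$ on $\{X\in\R^{N\times s}:\|X\|_\op\le2\}$. Let $X\in\St(N,s)$ and $\Lambda\in\Sym_s$ satisfy $\|\nabla F(X)-X\Lambda\|\le\eps\le\rho/R'$. Suppose that the form
\[
h[Z]=\nabla^2F(X)[Z,Z]-\Tr(Z\Lambda Z^\top)
\]
on the tangent space at $X$ has no eigenvalue in $(-g,g)$. Then $F|_{\St(N,s)}$ has exactly one critical point $X'$ within distance $\rho$ of $X$. With $\Lambda'$ its multiplier, $\|X'-X\|+\|\Lambda'-\Lambda\|\le R'\eps$. The Hessian at $X'$ is nondegenerate and has $n_+(h)$ positive eigenvalues.
\end{lem}

\begin{proof}
Critical points, together with their multipliers, are the free critical points of
\[
\mathcal L(X,\Lambda)=F(X)-\tfrac12\Tr\Lambda(X^\top X-I).
\]
Split the variables into tangent directions, normal directions and $\Sym_s$. The Hessian of $\mathcal L$ at the given point is
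\[
\begin{pmatrix}h&*&0\\ {*}&*&-I\\0&-I&0\end{pmatrix},
\]
with bounded starred blocks. A bounded triangular change of variables, with bounded inverse, turns it into $h\oplus\left(\begin{smallmatrix}0&-I\\-I&0\end{smallmatrix}\right)$. Its inverse is thus bounded in terms of $s,R,g$, and it has $n_+(h)+\binom{s+1}2$ positive eigenvalues.

The third derivatives of $\mathcal L$ are bounded. So on a ball of fixed radius, $\nabla^2\mathcal L$ stays invertible, and the Newton map with frozen Hessian is a contraction. This gives a unique critical point of $\mathcal L$ in the ball, at distance $O(\eps)$ from the center and with the same signature. Finally, any critical point within $\rho$ of $X$ has its multiplier within $O(\rho+\eps)$ of $\Lambda$. For small $\rho$, the pair therefore lies in this ball.
\end{proof}

\begin{lem}\label{lem:even}
Let $\Phi$ be given by \eqref{spiked} with $k\ge4$ even. Let $\xi$ be a critical point of $\Psi$ with $\Gamma\succ0$ and $\Hess\Psi(\xi)\preceq0$. Then each row and each column of $M$ has at most one nonzero entry. Each nonzero entry satisfies $m_{ij}^2\ge\alpha_k$ and solves \eqref{mstar} with $\lambda=\lambda_i$.
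\end{lem}

\begin{proof}
Assume $M\ne0$, and put $\theta_{ij}=k\lambda_iw_jm_{ij}^{k-2}\ge0$. Then $D_{ij}=\theta_{ij}m_{ij}$ and
\[
\Hess\Psi[Z]=(k-1)\sum_{i\le r,\,j\le s}\theta_{ij}Z_{ij}^2-\Tr(Z\Gamma Z^\top).
\]
By \eqref{crit}, $\Gamma^2=D^\top D+b^2$, so $\Gamma\succeq b$. Choose $(i,j)$ for which $\theta:=\theta_{ij}$ is largest, and let
\[
P=m_{ij}^2,\qquad y=Y_{jj},\qquad R_1=\sum_{j'\ne j}\theta_{ij'}m_{ij'}^2,\qquad R_2=\sum_{i'\ne i}\theta_{i'j}m_{i'j}^2 .
\]
We have $y=b_j(\Gamma^{-1})_{jj}\ge b_j/\Gamma_{jj}>0$ and $\Gamma_{jj}=\theta P+R_2+b_jy$. Therefore
\[
(1-y^2)\Gamma_{jj}\le\theta P+R_2\le\theta\|m_j\|^2\le\theta(1-y^2).
\]
This gives $\Gamma_{jj}\le\theta$ and $b_j\le\theta y$. If $\Gamma_{jj}=\theta$, then $\theta_{i'j}=\theta$ whenever $m_{i'j}\ne0$.

\emph{Step 1: the chosen entry is large.} Let $\mu\in\R^s$ be the $i$th row of $M$. By \eqref{crit}, $(\Gamma\mu)_{j'}=\theta_{ij'}m_{ij'}$. The matrix $Z=e_ie_j^\top-\xi e_j\mu^\top$ is tangent at $\xi$. It satisfies $Z_{ij}=1-P$, $Z_{ij'}=-m_{ij}m_{ij'}$ for $j'\ne j$, and $Z_{i'j}=-m_{ij}m_{i'j}$ for $i'\le r$, $i'\ne i$. Moreover,
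\[
\Tr(Z\Gamma Z^\top)=\Gamma_{jj}+\mu^\top\Gamma\mu-2\theta P=R_1+R_2+b_jy .
\]
Dropping the other nonnegative terms in $\Hess\Psi[Z]\le0$ yields
\begin{equation}\label{test}
(k-1)\big(\theta(1-P)^2+P(R_1+R_2)\big)\le R_1+R_2+b_jy .
\end{equation}
Both $R_1$ and $R_2+b_jy=\Gamma_{jj}-\theta P$ are at most $\theta(1-P)$. So $(k-1)(1-P)\le2$, whence $(k-1)P\ge1$. Now \eqref{test} gives $(k-1)\theta(1-P)^2\le b_jy\le\theta y^2\le\theta(1-P)$. Thus $P\ge\alpha_k\ge\frac23$.

\emph{Step 2: the rest of its row is weak.} Let $t=b_j/\theta$ and $\rho=R_1/\theta$. We claim that $1-P<tP$. By \eqref{test},
\[
3(1-P)^2+(3P-1)\rho\le ty .
\]
If $P<\frac34$, then $y\le\sqrt{1-P}$ gives $tP\ge3P(1-P)^{3/2}>1-P$.

Suppose that $P\ge\frac34$. The $(i,j)$ entry of the identity $DY^\top=M\Gamma Y^\top=Mb$ reads
\[
\theta m_{ij}y=m_{ij}b_j-\sum_{j'\ne j}\theta_{ij'}m_{ij'}Y_{jj'} .
\]
The rows of $Y$ have norm at most one, so the Cauchy--Schwarz inequality gives $y\le t+\sqrt{\rho/P}$. Hence
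\[
3(1-P)^2\le t^2+\frac{t^2}{4P(3P-1)}\le\frac{19}{15}t^2<3t^2P^2,
\]
which proves the claim. For $j'\ne j$ we deduce
\[
\frac{\theta_{ij'}}{b_{j'}}=\frac1t\Big(\frac{m_{ij'}^2}P\Big)^{(k-2)/2}\le\frac{1-P}{tP}<1 .
\]

\emph{Step 3: splitting off the entry.} Let $\mu'=\mu-m_{ij}e_j$. Then
\[
\sum_{j'\ne j}b_{j'}m_{ij'}^2\le\mu'^\top\Gamma\mu'=R_1-P(\theta-\Gamma_{jj}).
\]
By Step 2, the left side exceeds $R_1$ unless $\mu'=0$. So $\mu'=0$ and $\Gamma_{jj}=\theta$. Every nonzero entry of column $j$ then maximizes $\theta_{i'j}$, and has square at least $\frac23$ by Step 1. There is therefore only one.

It follows that $e_j$ is an eigenvector of $D^\top D+b^2$, and hence of $\Gamma$ and $Y$. So $y=\sqrt{1-P}=b_j/\theta$, which is \eqref{mstar}. Delete column $j$, row $i$ of $M$ and row $j$ of $Y$. What remains satisfies the hypotheses for the smaller problem, and induction finishes the proof.
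\end{proof}

\end{document}
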